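\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm,top=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\fd}{f^\dagger}
\newcommand{\Oo}{\mathcal O}
\newcommand{\W}{\mathbb W}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\g}{\,|\,}
\DeclareMathOperator{\dv}{div}

\title{Adaptive uncertainty quantification and a strong-norm\\ Bernstein--von Mises theorem for nonlinear inverse problems}
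\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a function from a nonlinear, mildly ill-posed measurement in Gaussian white noise, using a Mat\'ern prior whose amplitude is learned from the data. The forward map is assumed to satisfy a two-sided Lipschitz estimate in a Sobolev norm of negative order. We show that the $L^2$ credible balls adapt to the unknown smoothness, and that after inflation by a constant they cover the true function if and only if its modulus of smoothness satisfies a reverse doubling condition. This criterion does not depend on the forward map. Coverage is uniform over the corresponding classes, and extends to pointwise intervals, empirical Bayes posteriors and variational approximations. If the forward map is differentiable at the truth, we also prove a Bernstein--von Mises theorem in $L^2$, at the scale of the credible ball. For problems that are homogeneous to leading order it gives the exact inflation factor. The examples include semilinear elliptic and parabolic equations, the Schr\"odinger equation and Darcy flow with several experiments. A counterexample shows that H\"older stability cannot replace the two-sided estimate.
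\end{abstract}

\tableofcontents

\section{Introduction}

In many experiments the function of interest is a source, an initial state or a coefficient of a differential equation, and only the solution of the equation can be measured. We describe such data by
\begin{equation}\label{model}
M_\eps=G(f)+\eps\W,\qquad \eps>0,
\end{equation}
where the forward map $G$, in general nonlinear, takes values in a separable Hilbert space $\HH$, and $\W$ is Gaussian white noise on $\HH$.

A common Bayesian solution \cite{Stuart,Nbook} models $f$ as $\tau$ times a Mat\'ern process. The amplitude $\tau$ plays the role of the Tikhonov regularisation parameter. Its best value depends on the unknown regularity of $f$, so in practice it is given a hyperprior or estimated by marginal likelihood. The data then determine the centre of a credible set $C_\eps$ and also its size. Suppose they were generated by a fixed function $\fd$. We ask for which $\fd$ one has
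\begin{equation}\label{question}
P_{\fd}(\fd\in C_\eps)\to1\quad\text{as }\eps\to0,
\end{equation}
while the diameter of $C_\eps$ is as small as if the regularity of $\fd$ had been known.

For priors tuned in advance there is a substantial theory. Linear problems diagonalised by the prior were analysed in \cite{KVZ}. Giordano and Kekkonen \cite{GK} proved Bernstein--von Mises (BvM) theorems, for smooth functionals and in weak norms, with standard Gaussian priors that make no use of the singular value decomposition (SVD). Results of this type for nonlinear equations are in \cite{N20,MNP,N24}, and conservative coverage of functionals is studied in \cite{BP}.

With a data-driven prior, some functions have to be excluded from \eqref{question}, because uniformly valid confidence balls cannot adapt over a wide range of smoothness \cite{RV}. Szab\'o, van der Vaart and van Zanten \cite{SVZ} introduced the \emph{polished tail} condition and showed that it suffices for the coverage of empirical Bayes credible balls inflated by a constant. Their model is linear and their prior is diagonal in the SVD basis. Related results for direct Gaussian models are in \cite{SV,Ray,SK}. Rousseau and Szab\'o \cite{RS20} treat non-conjugate direct models, with sieve priors and a logarithmic inflation. Koers, Szab\'o and van der Vaart \cite{KSV} reach some nonlinear equations by placing the prior on a transformed parameter, for which the problem is again linear and diagonal. For priors placed on $f$ itself and unrelated to the SVD, adaptive contraction rates are known in linear \cite{GVY} and nonlinear \cite{AD} problems. The validity of the credible sets is listed as an open direction in \cite{AD}.

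Our first contribution answers \eqref{question} for Mat\'ern priors with a random amplitude, and for every forward map satisfying a two-sided Lipschitz estimate in a negative Sobolev norm. Let $\omega(n)$ be the $L^2$ modulus of smoothness of $\fd$ at scale $1/n$, of the order of the prior. Theorem \ref{thm:main} shows that the credible balls have adaptive size, and that a constant multiple of them covers $\fd$ \emph{if and only if}
\[
\omega(\rho n)\le\tfrac12\,\omega(n)\qquad\text{for some $\rho>1$ and all $n\ge1$}.
\]
The criterion involves neither $G$ nor the degree of ill-posedness. We are not aware of an earlier necessary and sufficient condition, even in the diagonal case. The proof does not linearise $G$. It also covers all approximate posteriors within a large Kullback--Leibler distance of the exact one, and gives coverage `across the function' for pointwise intervals, in the sense of Wahba \cite{Wahba} (Theorem \ref{thm:approx}).

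Our second contribution is a BvM theorem in the strong norm of $L^2$ (Theorem \ref{thm:bvm}). The approximating Gaussian laws depend on the prior, as one expects from \cite{Freedman}. The usual proofs of nonlinear BvM theorems need the remainder of the log-likelihood to vanish, which forces high smoothness. Here it only has to be of smaller order than the effective dimension, and differentiability of $G$ at $\fd$ is enough. In Theorem \ref{thm:exact} we use this to compute the exact inflation factor for a class of nonlinear problems. It is less than one precisely when the truth is smoother than the prior.

The two-sided estimate is a real restriction. It excludes severely ill-posed problems, and we do not obtain it for Darcy flow with a single experiment. Proposition \ref{prop:counter} shows that coverage can fail by a polynomial factor under H\"older stability alone, the assumption under which contraction rates are usually derived. In the two coefficient problems that we treat, the prior is conditioned on an a priori bound.

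Section \ref{sec:general} states the general results and Section \ref{sec:examples} contains the examples. The exact inflation factor is given in Section \ref{sec:exact}, and the proofs are in Section \ref{sec:proofs}. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $\eps$, $a\simeq b$ if also $b\lesssim a$, and $a\sim b$ if $a/b\to1$. The norm of $L^2$ is $\|\cdot\|$, and $|U|$ is the Lebesgue measure of a set $U$.

\section{General posterior results}\label{sec:general}

\subsection{The prior and the forward map.}

Let $\Oo$ be a bounded smooth domain in $\mathbb R^d$, or the $d$-dimensional torus. On a domain, $H^u=H^u(\Oo)$, $u\in\mathbb R$, consists of the restrictions of elements of $H^u(\mathbb R^d)$. Let $\Pi_1$ be a centred Gaussian measure on $L^2$ whose reproducing kernel Hilbert space is $H^r$, $r>d/2$, with an equivalent norm. The main example is the Mat\'ern process of smoothness $\nu=r-d/2$. For $\tau>0$ let $\Pi_\tau$ be the law of
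\[
f=\tau\sum_{k\ge1}\mu_k^{-r}\xi_ke_k,\qquad \xi_k\ \text{independent standard normal},
\]
where $e_k$ and $\mu_k^{-2r}$ are the eigenfunctions and decreasing eigenvalues of the covariance of $\Pi_1$. Put $f_k=\langle f,e_k\rangle$ and $\|f\|_u^2=\sum_k\mu_k^{2u}f_k^2$. Standard results on interpolation and approximation numbers \cite{LM,Triebel} give $\mu_k\simeq k^{1/d}$, and show that for $0\le u\le r$ the norms $\|\cdot\|_u$ and $\|\cdot\|_{-u}$ are equivalent to those of $H^u$ and of its dual $(H^u)^*$. The basis $(e_k)$ has no relation to $G$.

The amplitude has a hyperprior $\pi$ such that, for some $b_0>0$,
\begin{equation}\label{hyper}
\pi([\tau,2\tau])\ge b_0^{-1}e^{-b_0/\tau^2}(1+\tau)^{-b_0},\qquad\tau>0.
\end{equation}
This allows an inverse gamma law for $\tau^2$ or a half-Cauchy law for $\tau$. Let $\Pi(d\tau,df)=\pi(d\tau)\Pi_\tau(df)$. The map $G$ is defined on a Borel set $\FF\subset L^2$, possibly all of $L^2$, and the prior is $\Pi$ conditioned on $f\in\FF$. Under the law $P_{\fd}$ of \eqref{model} with $f=\fd$, the posterior is
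\begin{equation}\label{post}
d\Pi(\tau,f\g M_\eps)=\frac{1_\FF(f)e^{\ell(f)}}{\ZZ}\,d\Pi(\tau,f),\qquad
\ell(f)=\frac{\W(G(f)-G(\fd))}{\eps}-\frac{\|G(f)-G(\fd)\|_\HH^2}{2\eps^2},
\end{equation}
where $\ZZ$ is the normalising constant.

The degree of ill-posedness is a number $t$ with $0<t\le r$ and $m:=r+t>d$. To accommodate boundary conditions, we fix any Hilbert norm $\|\cdot\|_*$ on $L^2$ with
\begin{equation}\label{sandwich}
\|h\|_{H^{-t}}\lesssim\|h\|_*\lesssim\|h\|_{(H^t)^*}.
\end{equation}

\begin{condition}\label{cond}
There are $B\ge2$, $s\in[0,\nu)$ and $\beta\in(s,r]$ such that $\|\fd\|_\beta\le B$, $\|\fd\|_*\ge1/B$, the set $\FF$ contains $\{f:\|f-\fd\|_s\le1/B\}$, and for all $f,g\in\FF$
\begin{equation}\label{twosided}
\|G(f)-G(g)\|_\HH\le B\|f-g\|_*,\qquad \|G(f)-G(\fd)\|_\HH\ge B^{-1}\|f-\fd\|_*.
\end{equation}
\end{condition}

The prior does not use $\beta$, $t$ or $\eps$. Below, `uniformly' means uniformly over the functions $\fd$ that satisfy Condition \ref{cond} with given $B,s,\beta$.

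The behaviour of the posterior is governed by
\begin{equation}\label{kappa}
\kappa(n)=\min_{v\in H^r}\big(\|\fd-v\|_*+n^{-m}\|v\|_r\big),\qquad n>0,
\end{equation}
which is positive, bounded, continuous and non-increasing. Define the \emph{resolution} $N=N(\eps,\fd)$ and the \emph{radius} $\delta_\eps$ by
\begin{equation}\label{N}
\kappa(N)=\eps N^{d/2},\qquad \delta_\eps=\eps N^{t+d/2}.
\end{equation}
One may think of $N^d$ as the effective dimension. We check in Section \ref{sec:aux} that, uniformly for small $\eps$,
\begin{equation}\label{rates}
N\gtrsim\eps^{-2/(2m+d)},\qquad\delta_\eps\lesssim\eps^{2\beta/(2\beta+2t+d)}.
\end{equation}
The last expression is the usual minimax rate over a ball of $H^\beta$ for ill-posedness of degree $t$.

\subsection{A necessary and sufficient condition for coverage.}

For $f\in L^2$ and $n>0$ let
\[
\omega_f(n)^2=\sum_k\min(1,\mu_k/n)^{2r}f_k^2\ \simeq\ \inf_{v\in H^r}\big(\|f-v\|+n^{-r}\|v\|_{H^r}\big)^2 .
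\]
This is the $K$-functional form of the modulus of smoothness of order $r$. Set
\[
\PP(\rho)=\big\{f\in L^2:\ \omega_f(\rho n)\le\tfrac12\omega_f(n)\ \text{for all }n\ge1\big\},\qquad\PP=\bigcup_{\rho>1}\PP(\rho).
\]
The class $\PP$ depends only on $\Oo$ and $r$. Fix $\alpha\in(0,1)$, let $\bar f$ be the posterior mean, and let $R_\eps$ be the smallest number with $\Pi(\|f-\bar f\|\le R_\eps\g M_\eps)\ge1-\alpha$. The credible ball inflated by $L$ is
\[
C_\eps(L)=\{f\in L^2:\|f-\bar f\|\le LR_\eps\}.
\]

\begin{theorem}\label{thm:main}
Assume Condition \ref{cond} and let $\eps\to0$.
\begin{enumerate}
\item There is a constant $C$ such that $P_{\fd}(R_\eps\le C\delta_\eps)\to1$ uniformly.
\item For every $\rho>1$ there is a constant $L$ such that $P_{\fd}(\fd\in C_\eps(L))\to1$ uniformly in $\fd\in\PP(\rho)$.
\item If $\fd\notin\PP$, then $\liminf_{\eps\to0}P_{\fd}(\fd\in C_\eps(L))=0$ for every $L$.
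\end{enumerate}
\end{theorem}

\begin{remark}[The class $\PP$]\label{rem:P}
Conditions of this form on a modulus of smoothness go back to Bari and Stechkin \cite{BS}. The class $\PP$ contains every $f$ with $\omega_f(n)\simeq n^{-u}$ on $[1,\infty)$ for some $u>0$. This covers all non-zero elements of $H^r$ (with $u=r$), and piecewise smooth functions with jumps (with $u=1/2$). Each polished tail class of \cite{SVZ}, formed in the basis $(e_k)$, lies in some $\PP(\rho)$; see the proof of Lemma \ref{lem:P}. A typical function outside $\PP$ is $\sum_j\mu_{k_j}^{-u}e_{k_j}$ with $0<u<r$ and $\log k_{j+1}/\log k_j\to\infty$.
\end{remark}

In nonlinear problems the posterior usually has to be approximated. The next theorem allows a large approximation error and arbitrary centres. Let $\mathcal Q_\eps(K)$ be the random set of all laws $Q$ of $(\tau,f)$ with
\[
\KL\big(Q,\Pi(\cdot\g M_\eps)\big)\le KN^d,\qquad \KL(Q,P)=\int\log\frac{dQ}{dP}\,dQ .
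\]

\begin{theorem}\label{thm:approx}
Assume Condition \ref{cond}. For all $\rho>1$ and $K,\eta>0$ there is a constant $L$ such that, with $P_{\fd}$-probability tending to one uniformly in $\fd\in\PP(\rho)$, every $Q\in\mathcal Q_\eps(K)$ has the following properties.
\begin{enumerate}
\item Some $L^2$ ball of radius $L\delta_\eps$ has $Q$-probability at least $1-\alpha$. If $Q(\|f-g\|\le R)\ge1-\alpha$ for some $g\in L^2$ and $R\ge0$, then $R\ge\delta_\eps/L$ and $\|\fd-g\|\le LR$.
\item If $g,R$ are measurable functions on $\Oo$ with $Q(|f(x)-g(x)|\le R(x))\ge1-\alpha$ for every $x$, then
\[
\big|\{x\in\Oo:|\fd(x)-g(x)|>LR(x)\}\big|\le\eta .
\]
\end{enumerate}
\end{theorem}

The second part says that inflated pointwise credible intervals contain the truth on all but a prescribed small part of the domain. For conjugate regression a result of this kind is in \cite{SV}.

\begin{remark}[Empirical and variational Bayes]\label{rem:VB}
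The proofs of Theorems \ref{thm:main} and \ref{thm:approx} use \eqref{hyper} only to obtain $\pi([\eps N^m,2\eps N^m])\ge e^{-CN^d}$. We may therefore take $\pi$ uniform on $\{2^j:j\in\mathbb Z,\ |j|\le1/\eps\}$. The maximiser $\hat\tau$ of the marginal likelihood on this grid has posterior probability at least $\eps/3$. So the empirical Bayes posterior $\Pi(\cdot\g\hat\tau,M_\eps)$ has divergence at most $\log(3/\eps)$ from the full posterior, and Theorem \ref{thm:approx} applies to it. If $\FF=L^2$, the theorem also applies to the mean-field approximation, which minimises the divergence (up to an additive constant) over laws with $\tau$ fixed and the $f_k$ independent normal. This is checked at the end of Section \ref{sec:energy}.
\end{remark}

\subsection{A Bernstein--von Mises theorem in $L^2$.}

Suppose now that there is a linear map $A:L^2\to\HH$, continuous for $\|\cdot\|_*$, such that
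\begin{equation}\label{diff}
\|G(\fd+h)-G(\fd)-Ah\|_\HH=o(\|h\|_*)\qquad\text{as }\|h\|_s\to0 .
\end{equation}
No rate is required. Let $\NN_\tau$ be the Gaussian posterior for the forward map $A$, the prior $\Pi_\tau$ and the data $A\fd+\eps\W$. Its mean is the Tikhonov regulariser of the linearised problem, and its precision is the quadratic form $\eps^{-2}\|Ah\|_\HH^2+\tau^{-2}\|h\|_r^2$.

\begin{theorem}\label{thm:bvm}
Assume Condition \ref{cond} and \eqref{diff}. Then, in $P_{\fd}$-probability as $\eps\to0$,
\[
N^{-d}\int\KL\big(\Pi(\cdot\g\tau,M_\eps),\NN_\tau\big)\,\Pi(d\tau\g M_\eps)\to0
\]
and
\[
\sup_\varphi\Big|\int\varphi(f/\delta_\eps)\,\Pi(df\g M_\eps)-\iint\varphi(f/\delta_\eps)\,\NN_\tau(df)\,\Pi(d\tau\g M_\eps)\Big|\to0,
\]
where the supremum is over all $1$-Lipschitz functions $\varphi:L^2\to[-1,1]$.
\end{theorem}

For $\fd\in\PP$ the credible radius is of exact order $\delta_\eps$. The approximation error is then negligible compared with the spread of the posterior.

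\section{Examples}\label{sec:examples}

In each of the nonlinear examples $G(f)-G(g)=A_{f,g}(f-g)$ for a linear operator $A_{f,g}$. Property \eqref{diff} follows once $A_{f,\fd}\to A_{\fd,\fd}$ as $f\to\fd$ in $H^s$, in the operator norm from $\|\cdot\|_*$ to $\HH$. Let $X$ be the space of functions in $H^2$ with zero trace. The norm of $X^*$ satisfies \eqref{sandwich} with $t=2$. The estimates in Examples \ref{ex:source}--\ref{ex:schr} are of a known type, see \cite{GK,NGW,N24}; we include the short arguments.

\subsection{Sources and initial conditions.}

Here $\FF=L^2$ and $s=0$. The prior is not conditioned, and $\fd\ne0$ may have any smoothness $\beta>0$.

\begin{example}[An elliptic boundary value problem]\label{ex:source}
Let $\mathcal L=-\dv(a\nabla\cdot)$, with $a$ smooth, symmetric and uniformly positive definite. Let $G(f)=u\in L^2$ solve
\[
\mathcal Lu+F(u)=f\ \text{ in }\Oo,\qquad u=0\ \text{ on }\partial\Oo,
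\]
where $F'$ is non-negative, bounded and Lipschitz. The case $F=0$ is the main example of \cite{GK}. We have $A_{f,g}=(\mathcal L+V)^{-1}$ with $V=\int_0^1F'(u_g+\theta(u_f-u_g))\,d\theta$. The operators $\mathcal L+V:X\to L^2$ are isomorphisms, uniformly in $f$ and $g$. By duality \eqref{twosided} holds with the norm of $X^*$.

Take $g=\fd$ and $V^\dagger=F'(u_{\fd})$. As $f\to\fd$, we have $V\to V^\dagger$ in every $L^q$, $q<\infty$. Also $(\mathcal L+V^\dagger)^{-1}$ maps $L^p$ to $L^2$ for some $p<2$. The resolvent identity and H\"older's inequality give \eqref{diff}.
\end{example}

\begin{example}[Reaction--diffusion]\label{ex:rd}
Let $G(f)=u\in L^2((0,T)\times\Oo)$ solve $\dot u=\Delta u+F(u)$, $u(0)=f$, with Dirichlet or periodic boundary conditions and with $F'$ bounded and Lipschitz. Let $Sh$ be the solution of the heat equation with initial value $h$, and define $V$ as before. Duhamel's formula gives $A_{f,g}=(I-\mathcal V)^{-1}S$, where $\mathcal Vy(\theta)=\int_0^\theta e^{(\theta-\theta')\Delta}(Vy)(\theta')\,d\theta'$. This is a Volterra operator, so $I-\mathcal V$ and its inverse have norm at most $e^{T\|F'\|_\infty}$. An eigenfunction expansion gives $\|Sh\|_\HH\simeq\|h\|_{H^{-1}}$. Hence \eqref{twosided} holds with $t=1$, and \eqref{diff} follows as in Example \ref{ex:source}.
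\end{example}

The Radon transform on the unit disc is a further linear example, with $t=1/2$ \cite[Theorem II.5.1]{Natterer}.

\subsection{Coefficient problems.}

Now $\FF$ is a ball of $H^s$ of any fixed radius, $s\ge2$ is an integer, and $\fd\in H^\beta$ lies in the interior of $\FF$. We write $e^f-e^g=q\,(f-g)$ with $q=\int_0^1e^{g+\theta(f-g)}d\theta$. For $s>d/2$, a function that is bounded in $H^s$ and bounded away from zero is an invertible multiplier of $X$ and of $H^1$.

\begin{example}[The Schr\"odinger equation]\label{ex:schr}
Let $s>d/2$, and let $G(f)=u_f\in L^2$ solve $-\Delta u+e^fu=0$ with given smooth, positive boundary values. Then $A_{f,g}h=-(-\Delta+e^f)^{-1}(qu_gh)$. By elliptic regularity and the maximum principle, $qu_g$ is bounded in $H^s$ and bounded away from zero, uniformly on $\FF$. So \eqref{twosided} holds with the norm of $X^*$. The resolvent and the multiplier depend continuously on $f\in H^s$, which gives \eqref{diff}.
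\end{example}

\begin{example}[Darcy flow with $d+1$ experiments]
Let $s>1+d/2$, and let $G(f)=(u_0^f,\dots,u_d^f)\in(L^2)^{d+1}$, where $-\dv(e^f\nabla u^f_j)=p_j$. The source $p_0\not\equiv0$ is smooth and $u_0^f=0$ on $\partial\Oo$. For $j\ge1$ we take $p_j=0$ and $u_j^f=x_j$ on $\partial\Oo$. Assume that the currents $J_j=e^{\fd}\nabla u_j^{\fd}$ satisfy $|\det(J_1,\dots,J_d)|\ge c>0$ on $\overline\Oo$. On a strictly convex planar domain this holds for every $\fd$ \cite{BMN}. By $H^2$ regularity and duality,
\[
\|u_j^f-u_j^g\|\simeq\sup_{\phi\in X,\ \|\phi\|_{H^2}\le1}\Big|\int_\Oo q\,(f-g)\,\nabla u_j^g\cdot\nabla\phi\Big| .
\]
This gives the upper bound in \eqref{twosided} with the norm of $(H^1)^*$, so $t=1$.

For the lower bound let $\chi\in H^1$. Since $\int J_0\cdot\nabla\phi=\int p_0\phi$, we can choose a multiple $\phi_0$ of a fixed test function so that $\chi-J_0\cdot\nabla\phi_0$ has mean zero. By regularity for the Stokes system \cite[Chapter I, \S2]{Temam}, this function equals $\dv Y$ with $Y\in X^d$ and $\|Y\|_{H^2}\lesssim\|\chi\|_{H^1}$. Write $Y=\sum_{j\ge1}\phi_jJ_j$. As $\dv J_j=0$ for $j\ge1$, we get $\chi=\sum_{j\ge0}J_j\cdot\nabla\phi_j$ with $\phi_j\in X$ and $\|\phi_j\|_{H^2}\lesssim\|\chi\|_{H^1}$. Therefore $\|qe^{-\fd}(f-\fd)\|_{(H^1)^*}\lesssim\|G(f)-G(\fd)\|_\HH$, which gives the lower bound. Property \eqref{diff} follows by continuity in $f$, as in Example \ref{ex:schr}.
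\end{example}

\subsection{H\"older stability is not sufficient.}

On the torus $(\mathbb R/2\pi\mathbb Z)^2$, let $G$ be the Fourier multiplier with symbol $\langle k_1\rangle\langle k\rangle^{-2}$, where $\langle k\rangle=(1+|k|^2)^{1/2}$. Then $\|h\|_{H^{-2}}\le\|Gh\|\le\|h\|_{H^{-1}}$, so $G$ is H\"older stable on Sobolev balls. It is a constant coefficient model for linearised Darcy flow with one experiment, where one derivative is lost along the flow and two across it.

\begin{proposition}\label{prop:counter}
For this $G$, let $\Pi_1$ have covariance $(1-\Delta)^{-4}$, let $\tau^2$ be inverse gamma, and let $\fd(x)=\sum_{j\ge1}j^{-19/4}\cos(jx_2)$, so that $\fd\in H^4\subset\PP$. There are random functions $g_\eps\neq\fd$ such that, in $P_{\fd}$-probability,
\[
\Pi\big(\|f-g_\eps\|\le\eps^{1/20}\|\fd-g_\eps\|\ \big|\ M_\eps\big)\to1 .
\]
\end{proposition}

Thus the smallest credible balls miss $\fd$ even after inflation by a small power of $1/\eps$. The amplitude is fitted to the well observed directions, and is too small for the poorly observed ones.

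\section{The exact inflation factor}\label{sec:exact}

The constant $L$ of Theorem \ref{thm:main} is not explicit. It can be identified when the linearisation has the same strength everywhere and in all directions, to leading order. We assume that $\|\cdot\|_*=\|\cdot\|_{-t}$ and that, for some $c_0,c_1>0$,
\begin{equation}\label{homog}
\#\{k:\mu_k\le n\}\sim c_0n^d/d,\qquad A^*A-c_1I\ \text{ is compact for the norm }\|\cdot\|_{-t}.
\end{equation}
The adjoint is taken in the same norm. This holds for periodic Mat\'ern priors in Example \ref{ex:rd}, because $\mathcal V$ is compact. It also holds in the periodic version of Example \ref{ex:source} with $\mathcal L=1-\Delta$. We further assume that $\pi$ has a density bounded below by the right-hand side of \eqref{hyper}. For $0<p<4m$ and $0<\gamma<r$ define
\begin{equation}\label{Lstar}
I(p)=\int_0^\infty\frac{x^{p-1}\,dx}{(1+x^{2m})^2},\qquad
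L_*(\gamma)^2=\frac{I(2t+d)+I(d)\,I(4m-2\gamma)/I(2r-2\gamma)}{I(2t+d)+I(2m+2t+d)} .
\end{equation}

\begin{theorem}\label{thm:exact}
Assume Condition \ref{cond}, \eqref{diff} and the conditions above. Suppose that $n\mapsto\sum_{\mu_k>n}(\fd_k)^2$ is regularly varying with index $-2\gamma$, where $s<\gamma<r$. Then, for every $\alpha\in(0,1)$,
\[
\|\bar f-\fd\|/R_\eps\to L_*(\gamma)\qquad\text{in $P_{\fd}$-probability}.
\]
So the coverage of $C_\eps(L)$ tends to one if $L>L_*(\gamma)$ and to zero if $L<L_*(\gamma)$. The function $L_*$ is strictly decreasing and $L_*(\nu)=1$.
\end{theorem}

In particular, the uninflated ball has limiting coverage one if $\gamma>\nu$ and zero if $\gamma<\nu$. The factor needed for rough functions can be moderate. For $d=t=r=2$ and $\gamma=1/2$, the decay rate associated with sharp edges, $L_*\approx1.67$.

\section{Proofs}\label{sec:proofs}

We first show that the posterior has an exponential moment of a suitable energy. This bounds its divergence from the prior by a multiple of $N^d$, and a law that close to the prior cannot be very concentrated. The use of small ball probabilities to localise a hyperparameter and to bound posterior spread from below follows \cite{Castillo,RS17,RS20}. Passing to approximate posteriors by a change of measure is standard in variational inference, see \cite{ZG}. A likelihood remainder of smaller order than the effective dimension also appears, for functionals and with further conditions, in \cite{BP}.

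We use the inequalities of Anderson, Dudley and Borell \cite[Chapter 2]{GN}, and the entropy inequalities
\begin{equation}\label{DV}
\int\varphi\,dQ\le\KL(Q,P)+\log\int e^\varphi dP,\qquad Q(S)\log\frac1{P(S)}\le\KL(Q,P)+\log2 .
\end{equation}
Throughout, $\eps$ is small. In Sections \ref{sec:aux}--\ref{sec:cover} all constants are uniform.

\subsection{Auxiliary inequalities.}\label{sec:aux}

Let $P_n$ be the projection onto the span of $\{e_k:\mu_k\le n\}$. Interpolation between $H^{-t}$ and $H^r$, together with \eqref{sandwich} and Young's inequality, gives
\begin{equation}\label{interp}
\|v\|\lesssim n^t\|v\|_*+n^{-r}\|v\|_r,\qquad v\in H^r,\ n>0 .
\end{equation}
Put $\tilde\omega_h(n)^2=\sum_k\min\{(\mu_k/n)^{2r},(n/\mu_k)^{2t}\}h_k^2$. Since $\|\cdot\|_*\lesssim\|\cdot\|_{-t}$,
\begin{equation}\label{jackson}
n^t\|h-P_nh\|_*+n^{-r}\|P_nh\|_r\lesssim\tilde\omega_h(n)\le\omega_h(n).
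\end{equation}
Applying \eqref{interp} to $P_nh$ and using $\|h-P_nh\|\le\omega_h(n)$, we get
\begin{equation}\label{stab}
\|h\|\lesssim n^t\|h\|_*+\omega_h(n),\qquad h\in L^2,\ n>0 .
\end{equation}
The map $h\mapsto\omega_h(n)$ is a norm, bounded by $n^{-u}\|h\|_u$ for $0\le u\le r$. We drop the subscript when $h=\fd$. By \eqref{jackson}, and because $\|v\|_*\lesssim\|v\|_r$ and $\|\fd\|_*\ge1/B$,
\begin{equation}\label{kbounds}
n^{-r}\lesssim n^t\kappa(n)\lesssim\tilde\omega(n)\le\omega(n)\lesssim n^{-\beta},\qquad n\ge1 .
\end{equation}
Inserting $n=N$ gives \eqref{rates}, $\delta_\eps\lesssim N^{-\beta}$, and $N^{-d/2}\lesssim\tau_N\le N^m$ for $\tau_N:=\eps N^m$. Hence \eqref{hyper} yields
\begin{equation}\label{hypermass}
\pi([\tau_N,2\tau_N])\ge e^{-CN^d}.
\end{equation}
Let $v_\eps$ attain the minimum in \eqref{kappa} at $n=N$. Then $N^t\|\fd-v_\eps\|_*+N^{-r}\|v_\eps\|_r=\delta_\eps$, so by the triangle inequality and \eqref{stab},
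\begin{equation}\label{bias}
\omega(N)-\delta_\eps\le\|\fd-v_\eps\|\lesssim\omega(N)+\delta_\eps .
\end{equation}

\begin{lemma}\label{lem:P}
If $\fd\in\PP(\rho)$, then $\omega(n)\le C_\rho n^t\kappa(n)$ for all $n\ge1$. If $\fd\notin\PP$, then $\limsup_{n\to\infty}\omega(n)/(n^t\kappa(n))=\infty$.
\end{lemma}

\begin{proof}
Let $v$ attain $\kappa(n)$ and let $M\ge1$. By \eqref{stab} at level $Mn$,
\[
\omega(n)\le\|\fd-v\|+n^{-r}\|v\|_r\le CM^tn^t\kappa(n)+C\omega(Mn),
\]
with $C$ independent of $M$. For $M=\rho^j$ with $2^j\ge2C$, the last term is at most $\omega(n)/2$. This proves the first claim.

Summing two geometric series gives $\sum_{j\ge0}\tilde\omega(2^jn)^2\lesssim\omega(n)^2$; here we use $t>0$. Suppose the upper limit is finite. By continuity and \eqref{kbounds}, $\omega\lesssim\tilde\omega$ on $[1,\infty)$. Since $\omega$ is non-increasing,
\[
J\omega(2^Jn)^2\le\sum_{j\le J}\omega(2^jn)^2\lesssim\omega(n)^2\qquad\text{for all }J,n\ge1,
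\]
and so $\fd\in\PP(2^J)$ for large $J$. The polished tail condition, $\sum_{k\ge j}f_k^2\le L_0\sum_{j\le k\le\rho_0j}f_k^2$ for $j\ge j_0$, also implies $\omega_f\lesssim\tilde\omega_f$ on $[1,\infty)$. This justifies the inclusion stated in Remark \ref{rem:P}.
\end{proof}

\subsection{The energy estimate.}\label{sec:energy}

Fix $\sigma$ with $\max(s,d/2-t)<\sigma<\nu$, which is possible because $m>d$. All prior draws lie in $H^\sigma$. For $f\in H^\sigma$ let
\[
|f|_n^2=\eps^{-2}n^{-2t}\sum_k\min\{(\mu_k/n)^{2r},(\mu_k/n)^{2\sigma}\}f_k^2 .
\]
This is non-increasing in $n$, and $\omega_f(n)\le\eps n^t|f|_n$. To a pair $(\tau,f)$ we attach
\[
n=(\tau/\eps)^{1/m},\quad\bar n=\max(n,N),\quad a=\|f-\fd\|_*/\eps,\quad b=|f|_n,\quad\EE=a^2+b^2+\bar n^d,
\]
and we put $D(K)=\{(\tau,f):\EE\le KN^d\}$. Under $\Pi_\tau$ we have $b^2=\sum_k\min(1,n/\mu_k)^{2(r-\sigma)}\xi_k^2$. As $2(r-\sigma)>d$, the weights sum to at most $Cn^d$, and
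\begin{equation}\label{bmoment}
\int e^{b^2/4}\,d\Pi_\tau\le e^{Cn^d}.
\end{equation}

\begin{lemma}\label{lem:bulk}
For every pair $(\tau,f)$ we have $\|f-v_\eps\|\lesssim\delta_\eps(\EE/N^d)^{t/d+1/2}$. On $D(K)$, with constants depending on $K$,
\[
|f|_N\lesssim N^{d/2},\qquad\|f-\fd\|_s\lesssim N^{s-\beta},
\]
so that $f\in\FF$ for small $\eps$. If $\fd\in\PP(\rho)$, then also $\|f-\fd\|\lesssim\delta_\eps$ and $n\simeq N$ on $D(K)$.
\end{lemma}

\begin{proof}
By \eqref{stab} at level $\bar n$, $\|f-v_\eps\|\lesssim\eps\bar n^t(a+b+N^{d/2})$. This is the first claim. On $D(K)$ we have $\bar n\simeq N$, so $|f|_N\lesssim|f|_{\bar n}\le b\lesssim N^{d/2}$. By \eqref{bias}, $\|f-\fd\|\lesssim\delta_\eps+\omega(N)\lesssim N^{-\beta}$. Splitting at frequency $N$ and using $s<\sigma$,
\[
\|f-\fd\|_s\le N^s\|f-\fd\|+\eps N^{s+t}|f|_N+N^{s-\beta}\|\fd\|_\beta\lesssim N^{s-\beta}.
\]
Now let $\fd\in\PP(\rho)$. Lemma \ref{lem:P} gives $\omega(N)\lesssim\delta_\eps$, hence $\|f-\fd\|\lesssim\delta_\eps$. Taking $v=P_nf$ in \eqref{kappa} and using \eqref{jackson}, we find $\kappa(n)\lesssim\eps(a+b)\lesssim\kappa(N)$. On the other hand, for $1\le n\le N$,
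\[
n^t\kappa(n)\gtrsim\omega(n)\ge\omega(N)\gtrsim N^t\kappa(N).
\]
Together these force $n\gtrsim N$. The case $n<1$ cannot occur for large $N$, since then $\kappa(n)\ge\kappa(1)\gtrsim N^t\kappa(N)$.
\end{proof}

\begin{proposition}\label{prop:energy}
There are $c,C>0$ such that, with probability at least $1-2e^{-N^d}$,
\[
|\ell|\le C\EE\ \text{ on }(0,\infty)\times(\FF\cap H^\sigma),\qquad\ZZ\ge e^{-CN^d},\qquad\int1_\FF\,e^{\ell+c\EE}\,d\Pi\le e^{CN^d}.
\]
\end{proposition}

\begin{proof}
\emph{Step I: the noise.} Let $Z(f)=\W(G(f)-G(\fd))/\eps$. For $n\ge N$ and $u>0$ let
\[
S(n,u)=\{f\in\FF\cap H^\sigma:\|f-\fd\|_*\le\eps u,\ |f|_n\le u\}.
\]
On this set $\|f-P_{n'}f\|_*\lesssim\eps u(n/n')^{\sigma+t}$ for $n'\ge n$. Given $0<y\le1$, choose $n'\simeq ny^{-1/(\sigma+t)}$ to make this at most $\eps uy/2$. The projections $P_{n'}f$ then form a set of $\|\cdot\|_*$-diameter at most $3\eps u$ in a space of dimension $\lesssim(n')^d$. The logarithm of the number of $\|\cdot\|_*$-balls of radius $\eps uy$ needed to cover $S(n,u)$ is therefore at most
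\begin{equation}\label{entropy}
Cn^dy^{-d/(\sigma+t)}\log(e/y).
\end{equation}
The square root of this is integrable in $y$, because $\sigma+t>d/2$. By \eqref{twosided} and Dudley's theorem, $Z$ has a version that is continuous on each $S(n,u)$, which we use in \eqref{post}, and $E\sup_{S(n,u)}|Z|\lesssim un^{d/2}$. The variances are $O(u^2)$. For $\theta>0$, Borell's inequality gives
\[
P\Big(\sup_{S(n,u)}|Z|>Cun^{d/2}+\theta u^2/8\Big)\le e^{-c\theta^2u^2}.
\]
Take the union over $n=2^iN$ and $u=2^jMn^{d/2}$, $i,j\ge0$. For large $M=M(\theta)$ its probability is at most $e^{-N^d}$. Given $(\tau,f)$, use the smallest level of this grid that is at least $\bar n$, and then the smallest $u\ge\max(a,b)$. Outside the exceptional event we obtain
\begin{equation}\label{noise}
|Z(f)|\le\theta(a^2+b^2)+C_\theta\bar n^d\qquad\text{for all }(\tau,f).
\end{equation}
We fix $\theta=1/(8B^2)$. With \eqref{twosided}, this proves $|\ell|\le C\EE$.

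\emph{Step II: the normalising constant.} Define a law $Q_0$ as follows. Draw $\tau$ from $\pi$ conditioned on $[\tau_N,2\tau_N]$. Then draw the $f_k$ independently, normal with mean $(v_\eps)_k$ and variance $\tau^2\mu_k^{-2r}/(1+(N/\mu_k)^{2m})$. By \eqref{hypermass},
\[
\KL(Q_0,\Pi)\le CN^d+\frac{\|v_\eps\|_r^2}{2\tau_N^2}+\frac12\sum_k\log\big(1+(N/\mu_k)^{2m}\big)\lesssim N^d .
\]
We have $\int\|f-v_\eps\|_{-t}^2\,dQ_0\lesssim\eps^2\sum_k\min(1,N/\mu_k)^{2m}\lesssim\eps^2N^d$, so $\int a^2dQ_0\lesssim N^d$. Also $|v_\eps|_N^2\le N^d$, and the variances under $Q_0$ are smaller than under $\Pi_\tau$, so $\int b^2dQ_0\lesssim N^d$. Thus $\int\EE\,dQ_0\lesssim N^d$, and $Q_0(D(K))\ge1/2$ for large $K$. By \eqref{DV}, $\Pi(D(K))\ge e^{-CN^d}$. On $D(K)$ we have $f\in\FF$ and $\ell\ge-CKN^d$, which gives the bound on $\ZZ$.

\emph{Step III: large energies.} By \eqref{twosided} and \eqref{noise}, $\ell\le-3\theta a^2+\theta b^2+C_\theta\bar n^d$. For $c\le\theta$ it follows that
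\[
\ell+c\EE\le-2\theta(a^2+b^2)+b^2/4+(C_\theta+1)\bar n^d .
\]
By \eqref{bmoment} we can fix $M_1$, independently of $c$, so that the region $\{a^2+b^2>M_1\bar n^d\}$ contributes at most $1$ to $\int1_\FF e^{\ell+c\EE}d\Pi$.

\emph{Step IV: large amplitudes.} We claim that for some $c'>0$
\begin{equation}\label{smallball}
\Pi_\tau(a^2\le M_1n^d)\le e^{-c'n^d}\qquad\text{whenever }n\ge N .
\end{equation}
Let $n'=yn$ with $y$ small. For $v$ in the range of $P_{n'}$ we have $\|v\|_r\le(n')^r\|v\|$. Applying \eqref{interp} at a large multiple of $n'$ then gives $\|v\|_r\lesssim(n')^m\|v\|_*$. Condition on $f-P_{n'}f$. The event in \eqref{smallball} confines the vector $(\xi_k:\mu_k\le n')$ to a Euclidean ball of squared radius at most
\[
C(n')^{2m}M_1\eps^2n^d/\tau^2=CM_1y^{2m-d}(n')^d .
\]
The dimension of the vector is of order $(n')^d$. For small fixed $y$ the squared radius is less than half the dimension. Anderson's inequality and the lower tail bound for the chi-squared law give \eqref{smallball}.

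Since $Ee^{\ell(f)}=1$, the expected contribution of the region $\{a^2+b^2\le M_1\bar n^d\}$ is at most
\[
\int e^{c(M_1+1)\bar n^d}\,\Pi_\tau(a^2\le M_1\bar n^d)\,\pi(d\tau)\le e^{c'N^d}+1,
\]
provided $c(M_1+1)\le c'$. Markov's inequality completes the proof.
\end{proof}

On the event of Proposition \ref{prop:energy},
\begin{equation}\label{tail}
\int e^{c\EE}d\Pi(\cdot\g M_\eps)\le e^{2CN^d}.
\end{equation}
So all posterior moments of $\EE/N^d$ are bounded, and $\Pi(D(K)\g M_\eps)\to1$ for large $K$. By \eqref{DV} and \eqref{tail}, every $Q\in\mathcal Q_\eps(K)$ satisfies
\begin{equation}\label{info}
\int\EE\,dQ\lesssim N^d,\qquad\KL(Q,\Pi)=\KL\big(Q,\Pi(\cdot\g M_\eps)\big)+\int\ell\,dQ-\log\ZZ\lesssim N^d .
\end{equation}
If $\FF=L^2$, the same identity applied to $Q_0$, with $\ZZ\le e^{CN^d}$, shows that $Q_0\in\mathcal Q_\eps(K)$ for large $K$. For the dyadic hyperprior we can fix $\tau$ in $Q_0$ at one grid point, and $Q_0$ is then a mean-field law. This proves the last claim of Remark \ref{rem:VB}.

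\subsection{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:approx}.}\label{sec:cover}

Since $r>d/2$, prior draws have continuous versions. The next lemma says that they are very unlikely to stay close to a given function on any set of fixed measure.

\begin{lemma}\label{lem:anti}
For all $c_2,\eta,M>0$ there is $\theta>0$ such that, for every measurable $g$ and every $\tau\ge c_2\tau_N$,
\[
\Pi_\tau\big(|\{x\in\Oo:|f(x)-g(x)|\le\theta\delta_\eps\}|\ge\eta\big)\le e^{-MN^d}.
\]
\end{lemma}

\begin{proof}
Take a mesh width $l\simeq1/N$, dividing the period in the case of the torus. For $y\in[0,1)^d$ let $(x_i)$ be the points of $l(\mathbb Z^d+y)$ in $\Oo$. There are at most $CN^d$ of them. Let $\chi$ be a smooth function supported in $\{|x|<1/2\}$ with $\chi(0)=1$. For a unit vector $(\lambda_i)$, the function $v=\sum_i\lambda_i\chi((\cdot-x_i)/l)$ has $\|v\|_r\lesssim N^{\nu}$. This follows from the disjointness of the supports for integer orders, and by interpolation in general. Hence
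\[
\operatorname{Var}\sum_i\lambda_if(x_i)\ge\tau^2\frac{(\sum_i\lambda_iv(x_i))^2}{\|v\|_r^2}\gtrsim\tau_N^2N^{-2\nu}=\delta_\eps^2 .
\]
In law, $(f(x_i))$ is therefore the sum of a Gaussian vector and an independent vector with independent $N(0,c\delta_\eps^2)$ entries. Given the first, the events $|f(x_i)-g(x_i)|\le\theta\delta_\eps$ are independent, each with probability at most $p=C\theta<1$. The number $T_y$ of these events that occur satisfies $Ep^{-T_y}\le2^{CN^d}$. The measure of the set in the lemma is $l^d\int T_y\,dy$. By Jensen's and Markov's inequalities, the probability in question is at most $2^{CN^d}p^{\eta/l^d}$. Now take $\theta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Work on the event of Proposition \ref{prop:energy} and put $q=1-\alpha$. By \eqref{info} there is $K'$ such that $D=D(K')$ satisfies $Q(D^c)\le\min(\alpha,q/4)$ for all $Q\in\mathcal Q_\eps(K)$. By Lemma \ref{lem:bulk}, on $D$ we have $\|f-\fd\|\le C_1\delta_\eps$ and $\tau\ge c_2\tau_N$. Lemma \ref{lem:anti}, \eqref{DV} and \eqref{info} show that for every $\eta'>0$ there is $\theta>0$ with
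\begin{equation}\label{key}
Q\big(D\cap\{|\{x:|f(x)-g(x)|\le\theta\delta_\eps\}|\ge\eta'\}\big)<q/4\qquad\text{for all such $Q$ and all $g$.}
\end{equation}

1. The ball of radius $C_1\delta_\eps$ around $\fd$ has $Q$-probability at least $q$. Suppose $Q(\|f-g\|\le R)\ge q$. This event meets $D$, so $\|\fd-g\|\le R+C_1\delta_\eps$. Take $\eta'=|\Oo|/2$. If $R\le\theta\delta_\eps\sqrt{\eta'}$, then by Chebyshev's inequality every $f$ in the ball satisfies $|f-g|\le\theta\delta_\eps$ on a set of measure at least $\eta'$. This contradicts \eqref{key}. So $R\gtrsim\delta_\eps$, and $\|\fd-g\|\lesssim R$.

2. Take $\eta'=q\eta/4$ and let $U=\{x:R(x)\le\theta\delta_\eps\}$. Suppose $|U|\ge\eta/2$. The fraction of $U$ on which $|f-g|\le\theta\delta_\eps$ has $Q$-mean at least $q$, so it is at least $q/2$ with $Q$-probability at least $q/2$. This contradicts \eqref{key}. Hence $|U|<\eta/2$.

Next let $U'=\{x:|\fd(x)-g(x)|>R(x)+M\delta_\eps\}$. For $x\in U'$ we have $\int_D|f(x)-\fd(x)|^2dQ\ge qM^2\delta_\eps^2/2$. Integrating in $x$ gives $|U'|\le2C_1^2/(qM^2)$, which is at most $\eta/2$ for large $M$. Outside $U\cup U'$ we have $|\fd-g|\le(1+M/\theta)R$.
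\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:bulk} and \eqref{tail}, $\int\|f-v_\eps\|\,d\Pi(\cdot\g M_\eps)\lesssim\delta_\eps$ on the event of Proposition \ref{prop:energy}. Thus $\|\bar f-v_\eps\|\lesssim\delta_\eps$ and $R_\eps\lesssim\delta_\eps$, which proves part 1. Part 2 is a special case of Theorem \ref{thm:approx}.

If $\fd\notin\PP$, Lemma \ref{lem:P} gives $n_j\to\infty$ with $\omega(n_j)/(n_j^t\kappa(n_j))\to\infty$. For $\eps_j=\kappa(n_j)n_j^{-d/2}\to0$ we have $N=n_j$, and \eqref{bias} shows that $\|\fd-v_{\eps_j}\|/\delta_{\eps_j}\to\infty$. With probability tending to one, $C_{\eps_j}(L)$ lies within distance $C(1+L)\delta_{\eps_j}$ of $v_{\eps_j}$, and so does not contain $\fd$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bvm}.}\label{sec:bvmproof}

By scaling in \eqref{diff} and by density, $A$ satisfies Condition \ref{cond} with $\FF=L^2$. Let $\ell_A$, $\ZZ_A$ and $\Pi^A$ be the log-likelihood, normalising constant and joint posterior in \eqref{post} for the forward map $A$, with the same noise. Proposition \ref{prop:energy} applies to both models. Fix $K$ so that $D=D(K)$ has probability tending to one under both posteriors.

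Let $\mathcal R(f)=G(f)-G(\fd)-A(f-\fd)$. By Lemma \ref{lem:bulk} and \eqref{diff}, there are $y_\eps\to0$ with $\|\mathcal R(f)\|_\HH\le y_\eps\eps N^{d/2}$ on $D$. The map $\mathcal R$ is $2B$-Lipschitz for $\|\cdot\|_*$, and the functions occurring in $D$ lie in $S(N,CN^{d/2})$. Dudley's bound and \eqref{entropy} give
\[
E\sup_D\frac{|\W(\mathcal R(f))|}\eps\lesssim y_\eps N^{d/2}+N^d\int_0^{Cy_\eps}y^{-d/(2\sigma+2t)}\sqrt{\log(e/y)}\,dy=o(N^d).
\]
The quadratic terms of the two log-likelihoods differ by $O(y_\eps N^d)$ on $D$. Therefore
\begin{equation}\label{remainder}
\Delta_\eps:=\sup_D|\ell-\ell_A|=o_P(N^d).
\end{equation}
Now $\ZZ\ge e^{-\Delta_\eps}\ZZ_A\Pi^A(D)$. On $D^c$ we use $|\ell|+|\ell_A|\lesssim\EE$, the bounded second posterior moment of $\EE/N^d$, and the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{KLsmall}
\KL\big(\Pi(\cdot\g M_\eps),\Pi^A\big)=\int(\ell-\ell_A)\,d\Pi(\cdot\g M_\eps)+\log\frac{\ZZ_A}\ZZ=o_P(N^d).
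\end{equation}
The chain rule for the divergence yields the first assertion.

By \eqref{interp}, the precision form of $\NN_\tau$ is at least $c\eps^{-2}n^{-2t}\|h\|^2$. So its covariance $\Sigma_\tau$ has operator norm $\lesssim\eps^2n^{2t}$ on $L^2$, which is $\lesssim\delta_\eps^2N^{-d}$ when $n\lesssim N$. Talagrand's inequality \cite{Talagrand} states that any law $Q$ can be coupled with a Gaussian law $\NN$ of covariance $\Sigma$ so that $E\|f-f'\|^2\le2\|\Sigma\|_{\rm op}\KL(Q,\NN)$. Hence, for $n\le K^{1/d}N$ and every $1$-Lipschitz $\varphi$,
\[
\Big|\int\varphi(f/\delta_\eps)\,d\big(\Pi(\cdot\g\tau,M_\eps)-\NN_\tau\big)\Big|\lesssim\Big(N^{-d}\,\KL\big(\Pi(\cdot\g\tau,M_\eps),\NN_\tau\big)\Big)^{1/2}.
\]
The other values of $\tau$ have vanishing posterior probability. Integrating in $\tau$ and using Jensen's inequality proves the second assertion.\qed

\subsection{Proof of Theorem \ref{thm:exact}.}

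Dividing $G$ and $\eps$ by $\sqrt{c_1}$, we may assume $c_1=1$. Put $T(n)=\sum_{\mu_k>n}(\fd_k)^2$. If $|\phi(x)|+|x\phi'(x)|\lesssim\min(1,x)^{2r}$, summation by parts and Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\begin{equation}\label{karamata}
\sum_k\phi(\mu_k/n)(\fd_k)^2=\int_0^\infty\phi'(x)T(nx)\,dx\sim2\gamma T(n)\int_0^\infty\phi(x)x^{-2\gamma-1}dx .
\end{equation}
In particular $\omega^2\simeq T$, so $\fd\in\PP$ and $\kappa(n)^2\simeq n^{-2t}T(n)$.

\emph{Step I: reduction to a diagonal operator.} By \eqref{homog} and polar decomposition, $A=A_0+A_1$, where $A_0$ is an isometry and $A_1$ is compact for $\|\cdot\|_{-t}$. We claim that
\begin{equation}\label{compact}
\|A_1(f-\fd)\|_\HH=o(\eps N^{d/2})\quad\text{in posterior probability.}
\end{equation}
Fix $k$ and $\eta>0$. Let $S$ be the part of $D(K)$ on which $\langle A(f-\fd),Ae_k\rangle_\HH\ge\eta\eps N^{d/2}$. Shift $f$ to $f-\theta e_k$, where $\theta=\eta\eps N^{d/2}/\|Ae_k\|_\HH^2\to0$. On $S$ this increases $\ell_A$ by at least
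\[
\eta^2N^d/(2\|Ae_k\|_\HH^2)-O_P(N^{d/2}).
\]
The shifted set lies in some $D(K')$, so by \eqref{remainder} the same holds for $\ell$, up to $o_P(N^d)$. On $D(K)$ we have $|f_k|\lesssim1$ and $\tau\simeq\tau_N\gtrsim N^{-d/2}$, so the logarithm of the prior density of $f_k$ changes by $O(\theta N^d)=o(N^d)$. It follows that $\Pi(S\g M_\eps)\le e^{-cN^d}$ with probability tending to one. The opposite sign is treated in the same way.

The functionals $\langle A\,\cdot,Ae_k\rangle_\HH$ span a dense subspace of the dual of $(L^2,\|\cdot\|_{-t})$, and $(f-\fd)/(\eps N^{d/2})$ is bounded in this space on $D(K)$. Approximating $A_1$ by operators of finite rank proves \eqref{compact}. The same argument, with $A_0$ in place of both $G$ and $A$, proves \eqref{compact} under $\Pi^{A_0}$.

We can now repeat Section \ref{sec:bvmproof} with $A_0$ in place of $A$, after intersecting $D$ with $\{\|A_1(f-\fd)\|_\HH\le y_\eps\eps N^{d/2}\}$, where $y_\eps\to0$ slowly. So \eqref{KLsmall} and Theorem \ref{thm:bvm} hold for $A_0$.

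\emph{Step II: the amplitude.} Let $w(x)=(1+x^{2m})^{-1}$, $w_k=w(\mu_k/n)$ and $\theta_k=\mu_k^{-t}\fd_k/\eps$. The variables $z_k=\mu_k^t\W(A_0e_k)$ are independent standard normal, and a Gaussian integration gives
\[
\Phi(n):=-2\log\int e^{\ell_{A_0}}d\Pi_\tau=-\sum_k\log(1-w_k)+\sum_k\big[(1-w_k)(\theta_k+z_k)^2-z_k^2\big].
\]
Use \eqref{homog} and \eqref{karamata}, and integrate by parts with $xw'=-2mw(1-w)$. With $I$ as in \eqref{Lstar}, we obtain
\[
E\Phi(n)=\sum_k[-\log(1-w_k)-w_k]+\sum_k(1-w_k)\theta_k^2\sim2m\Big(\frac{c_0I(d)}dn^d+\frac{2\gamma I(2r-2\gamma)}{2t+2\gamma}\,\frac{T(n)}{\eps^2n^{2t}}\Big).
\]
Choose $n_*\simeq N$ with
\begin{equation}\label{nstar}
c_0I(d)\,\eps^2n_*^{2t+d}\sim2\gamma I(2r-2\gamma)\,T(n_*).
\end{equation}
For fixed $x>0$ the variance of $\Phi(xn_*)$ is $O(N^d)$. So in probability
\[
n_*^{-d}\Phi(xn_*)\to2mc_0I(d)\Big(\frac{x^d}d+\frac{x^{-2t-2\gamma}}{2t+2\gamma}\Big).
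\]
Each of the two sums defining $\Phi$ is monotone in $n$, so the convergence is locally uniform. The limit has its unique minimum at $x=1$.

Since $\gamma<r$, we have $\tau_N^{-2}=o(N^d)$. By the lower bound on its density, $\pi$ gives mass $e^{-o(N^d)}$ to $\{|n/n_*-1|\le\eta\}$ for each $\eta>0$. Hence, for all $C,\eta>0$, the $\Pi^{A_0}$-probability of $\{C^{-1}\le n/n_*\le C,\ |n/n_*-1|>\eta\}$ is at most $e^{-cN^d}$, with probability tending to one. By \eqref{KLsmall}, \eqref{DV} and Lemma \ref{lem:bulk}, $n/n_*\to1$ in probability under the true posterior.

\emph{Step III: centre and radius.} Under the Gaussian posterior for $A_0$ and $\tau$,
\[
f_k-\fd_k=-(1-w_k)\fd_k+\eps\mu_k^tw_kz_k+\eps\mu_k^tw_k^{1/2}\xi_k .
\]
For $n\simeq N$ each of the three terms has norm $O_P(\delta_\eps)$. Replacing $n=(1+o(1))n_*$ by $n_*$ changes each coefficient by a factor $1+o(1)$, uniformly in $k$. So the second assertion of Theorem \ref{thm:bvm} holds with the single Gaussian law at $n=n_*$. The posterior second moments of $\|f-\fd\|/\delta_\eps$ are bounded, by Lemma \ref{lem:bulk} and \eqref{tail}, so the two means differ by $o_P(\delta_\eps)$. The squared norms of the third term, and of the sum of the first two, have variance $O(\delta_\eps^4N^{-d})$. Up to $o_P(\delta_\eps^2)$, and using \eqref{karamata} and \eqref{nstar}, we get
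\begin{align*}
R_\eps^2&=\eps^2\sum_k\mu_k^{2t}w_k=c_0\eps^2n_*^{2t+d}\big[I(2t+d)+I(2m+2t+d)\big],\\
\|\bar f-\fd\|^2&=\eps^2\sum_k\mu_k^{2t}w_k^2+\sum_k(1-w_k)^2(\fd_k)^2=c_0\eps^2n_*^{2t+d}\Big[I(2t+d)+\frac{I(d)I(4m-2\gamma)}{I(2r-2\gamma)}\Big].
\end{align*}
This proves the limit. The function $I$ is strictly log-convex, so $I(p+2m+2t)/I(p)$ is strictly increasing in $p=2r-2\gamma$. Thus $L_*$ is strictly decreasing. For $\gamma=\nu$ we have $p=d$, and $L_*=1$.\qed

\subsection{Proof of Proposition \ref{prop:counter}.}

We work in the real Fourier basis. Put $\lambda=\tau/\eps$ and
\[
s_k=\lambda^2\langle k_1\rangle^2\langle k\rangle^{-12},\qquad w_k=\frac{s_k}{1+s_k},\qquad h_k=\langle k\rangle^4\fd_k,\qquad z_k=\W(e_k).
\]
Then $h\in\ell^2$, and the normalised data are $y_k=s_k^{1/2}h_k/\tau+z_k$. For large $\lambda$ we have $\sum w_k\simeq\sum w_k^2\simeq\lambda^{2/5}$; the lower bound comes from the cone $|k_1|\ge|k_2|$. Up to a constant, the log posterior density of $v=\log\tau^2$ is
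\[
\Psi(v)=\tfrac12\sum_k\big[\log(1-w_k)+w_ky_k^2\big]-a_1v-b_1e^{-v},
\]
where $a_1,b_1>0$ are the parameters of the hyperprior, and $dw_k/dv=w_k(1-w_k)$.

Order the indices by decreasing $s_k$. The strong law of large numbers and summation by parts give $\sum w_k^jz_k^2\sim\sum w_k^j$ almost surely as $\lambda\to\infty$, for $j=1,2,3$. Also $\sum(1-w_k)h_k^2\to0$. Insert
\[
w_k(1-w_k)y_k^2=\tau^{-2}w_k^2h_k^2+2\tau^{-1}w_k^{3/2}(1-w_k)^{1/2}h_kz_k+w_k(1-w_k)z_k^2
\]
in the derivatives of $\Psi$, and bound the mixed term by Cauchy--Schwarz. With $c_3=\sum h_k^2+2b_1$ we obtain, uniformly in $\tau$ as $\lambda\to\infty$,
\[
2\Psi'=c_3\tau^{-2}-\sum_kw_k^2+o(\tau^{-2}+\lambda^{2/5}),\qquad2\Psi''\le-c_3\tau^{-2}+o(\tau^{-2}+\lambda^{2/5}).
\]
For bounded $\lambda$ we have directly $\Psi'\ge b_1\tau^{-2}-O(1)$. So for a large constant $C$ and small $\eps$, we have $\Psi'\gtrsim\eps^{-1/3}$ if $\tau\le\eps^{1/6}/C$, and $-\Psi'\gtrsim\eps^{-1/3}$ if $\tau\ge C\eps^{1/6}$, while $-\Psi''\gtrsim\eps^{-1/3}$ in between. In posterior probability, therefore, $\tau\simeq\eps^{1/6}$ and $v-\hat v=O(\eps^{1/6})$, where $\hat v$ maximises $\Psi$.

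Given $\tau$, a posterior draw satisfies
\[
f_k=w_k\fd_k+\tau\langle k\rangle^{-4}(1-w_k)^{1/2}(w_k^{1/2}z_k+\xi_k).
\]
For $\tau\simeq\eps^{1/6}$ put $n_0=\eps^{-5/36}\simeq\lambda^{1/6}$. We have $\langle k\rangle^{-8}(1-w_k)\lesssim\max(\langle k\rangle,n_0\langle k_1\rangle^{1/6})^{-8}$. Summing first over $k_2$, the squared norm of the second term is, in probability and uniformly over such $\tau$, of order at most
\[
\tau^2n_0^{-7}\sum_{k_1}\langle k_1\rangle^{-7/6}\simeq\eps^{94/72}.
\]
Since $\fd$ involves only the modes with $k_1=0$,
\[
\sum_k(1-w_k)^2(\fd_k)^2\simeq n_0^{-17/2}=\eps^{85/72}.
\]
Let $g_\eps=\sum_kw_k(\hat v)\fd_ke_k$, so that $\|\fd-g_\eps\|\simeq\eps^{85/144}$. For $|v-\hat v|\le1$ we have $|w_k(v)-w_k(\hat v)|\lesssim|v-\hat v|(1-w_k(\hat v))$. We conclude that $\|f-g_\eps\|/\|\fd-g_\eps\|=O(\eps^{1/6}+\eps^{1/16})$ in posterior probability, which proves the proposition.\qed

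\end{document}
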